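\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{satz}{Theorem}[section]
\newtheorem{koro}[satz]{Corollary}
\newtheorem{lem}[satz]{Lemma}
\numberwithin{equation}{section}

\newcommand{\abschnitt}[1]{\par\vspace{1cm}\refstepcounter{section}%
\centerline{\large\bf\thesection. #1}\nopagebreak\vspace{0.7cm}%
\noindent\ignorespaces}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}
\newcommand{\K}{\mathcal{K}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\begin{center}
{\Large\bf Inclusions and Additive Maps \\[0.1cm] of Convex Bodies}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize {\bf Abstract.} The Minkowski, Aleksandrov Fenchel and
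Brunn Minkowski inequalities for the volume of Blaschke Minkowski
homomorphisms are strengthened to inclusions between convex bodies.
After one dilation, which depends neither on the operator nor on the
weights, the image of a Minkowski combination of two bodies contains a
translate of the same combination of their images. It follows that the
polar versions of these inequalities hold for every Blaschke Minkowski
homomorphism if polars are taken at the Santal\'o point. For polars at
the origin all three fail, which answers a question of Schuster.
\end{quote}

\abschnitt{Introduction and Statement of Main Results}
Throughout, $n\geq 3$ and $\K$ is the set of convex bodies in $\R^n$,
that is, of compact convex sets with interior points. We write
$h(K,\cdot)$ for the support function of $K$, $V(K)$ for its volume and,
if the origin is an interior point, $K^*$ for its polar body. A
{\it Blaschke Minkowski homomorphism} is a continuous map
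$\Phi:\K\to\K$ which commutes with rotations and takes Blaschke sums to
Minkowski sums. The basic example is the projection body operator, given
by $h(\Pi K,u)=\vol_{n-1}(K|u^\bot)$. Each such $\Phi$ is the diagonal of
a symmetric, Minkowski multilinear operator $\Phi(K_1,\ldots,K_{n-1})$,
and it is determined by a generating function on the sphere (see
Section 3).

Extending Lutwak's theorems on $\Pi$ \cite{lutwak85}, \cite{lutwak93},
Schuster \cite{schuster06} proved that every Blaschke Minkowski
homomorphism satisfies
\begin{align}
\F(\Phi(K,\ldots,K,L))^{n-1}&\geq \F(\Phi K)^{n-2}\F(\Phi L),
\label{M}\\
\F(\Phi(K,L,\bC))^2&\geq \F(\Phi(K,K,\bC))\,\F(\Phi(L,L,\bC)),
\label{AF}\\
\F(\Phi(K+L))^{1/(n-1)}&\geq \F(\Phi K)^{1/(n-1)}+\F(\Phi L)^{1/(n-1)}.
\label{BM}
\end{align}
Here $\bC$ is a list of $n-3$ convex bodies and $\F$ is $V^{1/n}$ or the
corresponding root of a quermassintegral. He obtained the same
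inequalities for $\F(A)=V(A^*)^{-1/n}$ when the generating function of
$\Phi$ is a support function, in particular when $\Phi$ is even. He asked
\cite[Section 8]{schuster06} whether these polar inequalities hold for
all $\Phi$.

Later work carried (\ref{BM}) over to Minkowski valuations of other
degrees, see \cite{schuster10}, \cite{abs}, \cite{ps}, \cite{bpsw}. For
mean section operators this was done recently by Brauner and
Ortega-Moreno \cite{bo1} and by Brauner, Ortega-Moreno and Schuster
\cite{bos}. All these results compare intrinsic volumes of the images. We
show that the images themselves can be compared. Write $A\preceq A'$ if
$A'$ contains a translate of $A$.

\begin{satz}\label{thmbm}
If $K,L\in\K$, then there is a dilate $L'=rL$, $r>0$, such that
\begin{equation}\label{inclbm}
(1-\lambda)\,\Phi K+\lambda\,\Phi L'\preceq
\Phi((1-\lambda)K+\lambda L')
\end{equation}
for every Blaschke Minkowski homomorphism $\Phi$ and every
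$\lambda\in[0,1]$.
\end{satz}

\noindent This appears to be new even for $\Phi=\Pi$, where it says that
\[\vol_{n-1}(((1-\lambda)K+\lambda L')|u^\bot)\geq
(1-\lambda)\vol_{n-1}(K|u^\bot)+\lambda\vol_{n-1}(L'|u^\bot).\]
The classical Brunn Minkowski inequality provides such a dilate for each
direction $u$ separately. The point is that one dilate serves all
directions.

Theorem \ref{thmbm} follows from our main result, which treats all mixed
operators and identifies the dilation factor. As usual, $K[j]$ stands
for $j$ copies of $K$.

\begin{satz}\label{thmmain}
Let $2\leq j\leq n-1$, let $K,L\in\K$ and let $\bC$ be a list of $n-1-j$
convex bodies. Put $L'=rL$, where $r>0$ is given by
\begin{equation}\label{defr}
r^{j-1}=\inf_{P\in\K}\;\sup_{Q\in\K}\;
\frac{V(K[j-1],\bC,P,Q)}{V(L[j-1],\bC,P,Q)}.
\end{equation}
Then, for every Blaschke Minkowski homomorphism $\Phi$ and
$0\leq k\leq j$,
\begin{equation}\label{inclmain}
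\frac{j-k}{j}\,\Phi(K[j],\bC)+\frac kj\,\Phi(L'[j],\bC)\preceq
\Phi(K[j-k],L'[k],\bC).
\end{equation}
\end{satz}

\noindent The operators for which no translation is needed are exactly
those for which the polar inequalities were proved in \cite{schuster06}:

\begin{satz}\label{thmorigin}
If the generating function of $\Phi$ is a support function, then
{\rm(\ref{inclbm})} and {\rm(\ref{inclmain})} hold with $\subseteq$ in
place of $\preceq$. Otherwise there are $K,L\in\K$ such that, for every
dilate $L'$ of $L$, this form of {\rm(\ref{inclbm})} fails for some
$\lambda$.
\end{satz}

We call $\F:\K\to(0,\infty)$ a {\it size functional} if it is
translation invariant, increasing under inclusion, homogeneous of degree
one and satisfies $\F(A+A')\geq\F(A)+\F(A')$. It is {\it strict} if
equality in the last inequality forces $A$ and $A'$ to be homothetic.
Examples of size functionals are the roots of the quermassintegrals, the
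inradius and the minimal width. So the following corollary contains
Theorems 1.3, 1.4 and 1.5 of \cite{schuster06}.

\begin{koro}\label{corsize}
Let $\F$ be a size functional. With $\Phi,K,L,\bC,j,k$ as in Theorem
{\rm\ref{thmmain}},
\begin{align}
\F(\Phi(K[j-k],L[k],\bC))^j&\geq
\F(\Phi(K[j],\bC))^{j-k}\,\F(\Phi(L[j],\bC))^k,\label{sizeM}\\
\F(\Phi((K+L)[j],\bC))^{1/j}&\geq
\F(\Phi(K[j],\bC))^{1/j}+\F(\Phi(L[j],\bC))^{1/j}.\label{sizeBM}
\end{align}
If $\F$ is strict, $\bC$ is empty or consists of balls, and $0<k<j$, then
equality in either inequality holds precisely for homothetic $K$ and $L$.
\end{koro}

Let $A^s$ be the polar of $A$ with respect to its Santal\'o point, and
write $\Phi^sK$ for $(\Phi K)^s$. For even $\Phi$ we have
$\Phi^s=\Phi^*$. The next theorem therefore removes the hypothesis of
evenness from Theorems $1.3_p$, $1.4_p$ and $1.5_p$ of \cite{schuster06}.

\begin{satz}\label{thmsantalo}
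For every Blaschke Minkowski homomorphism $\Phi$, all $K,L\in\K$ and
every list $\bC$ of $n-3$ convex bodies,
\begin{align*}
V(\Phi^s(K,\ldots,K,L))^{n-1}&\leq V(\Phi^sK)^{n-2}\,V(\Phi^sL),\\
V(\Phi^s(K,L,\bC))^2&\leq V(\Phi^s(K,K,\bC))\,V(\Phi^s(L,L,\bC)),\\
V(\Phi^s(K+L))^{-\frac1{n(n-1)}}&\geq
V(\Phi^sK)^{-\frac1{n(n-1)}}+V(\Phi^sL)^{-\frac1{n(n-1)}}.
\end{align*}
The first and the third inequality are equalities precisely for
homothetic $K$ and $L$.
\end{satz}

\noindent The choice of the centre matters. For polars at the origin,
Schuster's question has a negative answer in every dimension:

\begin{satz}\label{thmcounter}
Let $\Phi$ be the second mean section operator $M_2$ and let
$\F(A)=V(A^*)^{-1/n}$. Then each of {\rm(\ref{M})}, {\rm(\ref{AF})} and
{\rm(\ref{BM})} is false. The first two remain false if their right sides
are multiplied by any positive constant.
\end{satz}

The method also applies in lower degrees. The operators in our last
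theorem are defined in Sections 3 and 7, and $W_m$ is the $m$th
quermassintegral.

\begin{satz}\label{thmlower}
Let $K,L\in\K$.
\begin{enumerate}
\item[\rm(a)] If $\Phi$ is a monotone Minkowski valuation of degree $j$,
$2\leq j\leq n-1$, then there is a dilate $L'$ of $L$ such that, for all
$\lambda\in[0,1]$,
\[(1-\lambda)\,\Phi K+\lambda\,\Phi L'\subseteq
\Phi((1-\lambda)K+\lambda L').\]
\item[\rm(b)] If $2\leq m\leq n-1$ and $W_m(K)=W_m(L)$, then the mean
section operator $M_m$ satisfies, for all $\lambda\in[0,1]$,
\[(1-\lambda)\,M_mK+\lambda\,M_mL\preceq M_m((1-\lambda)K+\lambda L).\]
\end{enumerate}
\end{satz}

As in \cite{lutwak93} and \cite{schuster06}, we test the images against
an arbitrary body and move $\Phi$ to that body. Each test then admits an
interval of dilation factors. A linear inequality of Bonnesen type shows
that any two of these intervals meet, so that all of them have a point in
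common.

\abschnitt{Mixed Volumes}
This section fixes notation and records some elementary facts. Unproved
statements can be found in Schneider's book \cite{schneider}.

The mixed volume $V(K_1,\ldots,K_n)$ of nonempty compact convex sets is
symmetric, continuous, translation invariant, monotone and Minkowski
multilinear. It is positive if and only if the $K_i$ contain segments
with linearly independent directions. It is related to the mixed surface
area measure by
\begin{equation}\label{mixedarea}
V(K_1,\ldots,K_n)=\frac1n\int_{S^{n-1}}h(K_n,v)\,dS(K_1,\ldots,K_{n-1},v).
\end{equation}
We put $S(K,\cdot)=S(K[n-1],\cdot)$, $V_1(K,L)=V(K[n-1],L)$ and
$W_m(K)=V(K[n-m],B[m])$, where $B$ is the unit ball. If $K_n$ is a segment
parallel to $w$, then $V(K_1,\ldots,K_n)$ depends on $K_1,\ldots,K_{n-1}$
only through their projections onto $w^\bot$.

Let $K,L\in\K$ and $2\leq j\leq n$. By the Aleksandrov Fenchel
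inequality, the numbers $c_i=V(K[j-i],L[i],B[n-j])$, $0\leq i\leq j$,
form a log-concave sequence. In the resulting inequality
\begin{equation}\label{genmink}
c_1^j\geq c_0^{j-1}c_j,
\end{equation}
equality holds only for homothetic $K$ and $L$.

The following criterion is well known, see \cite{lutwak98} and
\cite[Corollary 4.3]{schuster07}.

\begin{lem}\label{lemcontain}
If $A,A'\in\K$ and $V_1(M,A)\leq V_1(M,A')$ for all $M\in\K$, then
$A\preceq A'$.
\end{lem}
{\it Proof:} Choose $x\in\R^n$ for which
$\delta=\max_{u\in S^{n-1}}(h(A+x,u)-h(A',u))$ is smallest. The origin
lies in the convex hull of the maximizing vectors $u$, since otherwise a
small change of $x$ would decrease $\delta$. Hence there is a probability
measure $\mu$ on $S^{n-1}$ with centroid $o$ and
$\int(h(A,\cdot)-h(A',\cdot))\,d\mu=\delta$. By Minkowski's existence
theorem, $\mu+\eps S(B,\cdot)$ is a surface area measure for each
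$\eps>0$. Applying the hypothesis and letting $\eps\to0$, we get
$\delta\leq0$. \qed

A strict size functional is strictly increasing. Indeed, if
$A\subseteq A'$ and $\F(A)=\F(A')$, then $\F$ takes the same value at
$\frac12(A+A')$. So $A$ and $A'$ are homothetic and of the same size,
which gives $A=A'$.

Our negative results rest on truncated simplices. Let $K$ be a simplex
and let $H$ be a closed half-space which misses one vertex of $K$ and has
the other vertices in its interior. We call $L=K\cap H$ a
{\it truncation} of $K$. The closure $T$ of $K\setminus L$ is a simplex.
Denote its outer unit normals by $-v_0,v_1,\ldots,v_n$, where $v_0$ is the
outer normal of $H$, and the areas of the corresponding facets by
$a_0,\ldots,a_n$. Then
\begin{equation}\label{closing}
a_0v_0=a_1v_1+\ldots+a_nv_n,
\end{equation}
and every basis of $\R^n$ arises as $a_1v_1,\ldots,a_nv_n$ for some
truncation.

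\begin{lem}\label{lemtrunc}
If $L$ is a truncation of $K$, then
\[S(L,\cdot)=S(K,\cdot)+a_0\delta_{v_0}-\sum_{i=1}^na_i\delta_{v_i},\]
while $S(K[n-1-k],L[k],\cdot)=S(K,\cdot)$ for $0\leq k\leq n-2$.
\end{lem}
{\it Proof:} Let the removed vertex be $o$ and write $H=\{\ell\geq1\}$
with $\ell$ linear. For $0\leq\lambda\leq1$ we have
\[(1-\lambda)K+\lambda L=K\cap\{\ell\geq\lambda\}.\]
The left side is contained in the right side because $\ell\geq0$ on $K$.
Conversely, each vertex of the right side is a common vertex of $K$ and
$L$ or has the form $\lambda p$ with $p\in L$. Thus the combination is
obtained by removing $\lambda T$ from $K$, and
\[S((1-\lambda)K+\lambda L,\cdot)=S(K,\cdot)+
\lambda^{n-1}\Big(a_0\delta_{v_0}-\sum_{i=1}^na_i\delta_{v_i}\Big).\]
Now compare coefficients with respect to the polynomials
$\binom{n-1}{k}(1-\lambda)^{n-1-k}\lambda^k$, whose sum is $1$. \qed

\abschnitt{Blaschke Minkowski homomorphisms}
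We recall what is needed from \cite{schuster07} and
\cite[Sections 4 and 6]{schuster06}. For every Blaschke Minkowski
homomorphism $\Phi$ there is a continuous function $g$ on $[-1,1]$,
unique up to a linear function, such that
\begin{equation}\label{rep}
h(\Phi(K_1,\ldots,K_{n-1}),u)=
\int_{S^{n-1}}g(u\cdot v)\,dS(K_1,\ldots,K_{n-1},v).
\end{equation}
For a fixed pole $e\in S^{n-1}$, the function $v\mapsto g(e\cdot v)$ is
the {\it generating function} of $\Phi$. Each body
$\Phi(K_1,\ldots,K_{n-1})$ belongs to $\K$ and has its Steiner point at
the origin. In particular, its support function is positive. The body
$\Phi B$ is a ball. From (\ref{mixedarea}), (\ref{rep}) and Fubini's
theorem one obtains
\begin{equation}\label{symm}
V_1(M,\Phi(K_1,\ldots,K_{n-1}))=V(K_1,\ldots,K_{n-1},\Phi M),
\qquad M\in\K.
\end{equation}

Let $\mathcal{E}^n_m$ be the space of $m$-dimensional flats with its
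motion invariant measure $dE$. The {\it mean section body} $M_mK$ of
Goodey and Weil \cite{gw} is the body with support function
\[u\mapsto\int_{\mathcal{E}^n_m}h(K\cap E,u)\,dE,\]
translated so that its Steiner point is the origin. Empty sections
contribute zero to all such integrals. The operator $M_2$ is a Blaschke
Minkowski homomorphism and, by \cite{gw}, it is given up to a positive
factor by (\ref{rep}) with
\begin{equation}\label{gM2}
g(\cos\theta)=(\pi-\theta)\sin\theta,\qquad 0\leq\theta\leq\pi.
\end{equation}

\abschnitt{Linear inequalities for mixed volumes}
Bonnesen showed that the Brunn Minkowski inequality holds without
exponents for two bodies whose projections onto some hyperplane have
equal volume, see \cite{bonfen}. We need a statement of this kind in the
presence of reference bodies.

\begin{lem}\label{lemlinear}
Let $2\leq j\leq n$, let $K_1,\ldots,K_j,Q$ be compact convex sets in
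$\R^n$ and let $\bD$ be a list of $n-j$ such sets. If the numbers
$b_i=V(K_i[j-1],Q,\bD)$ are positive and all equal, then
\[V(K_1,\ldots,K_j,\bD)\geq\frac1j\sum_{i=1}^jV(K_i[j],\bD).\]
\end{lem}

For $j=2$ this is Fenchel's classical consequence of the Aleksandrov
Fenchel inequality, see \cite[Section 7.4]{schneider}. For larger $j$ we
adapt the method of inner parallel bodies, as found in Hadwiger's book
\cite{hadwiger}. To absorb the reference bodies we pass to a projective
variety, following the proof of the Aleksandrov Fenchel inequality by
Khovanskii and Teissier, see \cite[Section 5.4]{fulton}.

Let $Y$ be a smooth irreducible complex projective variety of dimension
$j$. The big divisor classes form an open convex cone in the real
N\'eron Severi space of $Y$, and this cone contains the ample classes.
The volume $\vol$ is a continuous function on that space which is
positive exactly on the big cone, see \cite[Section 2.2]{laz}. We use the
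positive intersection product of Boucksom, Favre and Jonsson
\cite[Section 2, Theorem 3.1 and Theorem A]{bfj}:

\begin{satz}\label{thmbfj}
There is a symmetric, continuous, nonnegative function
$\langle\beta_1,\ldots,\beta_j\rangle$ of $j$ big classes on $Y$ with the
following properties.
\begin{enumerate}
\item[\rm(i)] It is homogeneous of degree one and superadditive in each
argument.
\item[\rm(ii)] On ample classes it is the intersection number, and
$\langle\beta[j]\rangle=\vol(\beta)$ for every big class $\beta$.
\item[\rm(iii)] $\langle\beta_1,\ldots,\beta_{j-1},\gamma\rangle^{j-1}
\geq\prod_{i=1}^{j-1}\langle\beta_i[j-1],\gamma\rangle$.
\item[\rm(iv)] If $\beta$ is big and $\gamma$ is ample, then
$\frac{d}{ds}\big|_{s=0}\vol(\beta+s\gamma)
=j\langle\beta[j-1],\gamma\rangle$.
\end{enumerate}
\end{satz}

\noindent In \cite{bfj} the derivative in (iv) is written as
$j\langle\beta^{j-1}\rangle\cdot\gamma$. For ample $\gamma$ the two
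expressions agree. Both are $j$ times the supremum of
$(\pi^*\beta-E)^{j-1}\cdot\pi^*\gamma$, taken over birational models
$\pi:Y'\to Y$ and effective $\mathbb{Q}$-divisors $E$ for which
$\pi^*\beta-E$ is nef.

\medskip

\noindent{\it Proof of Lemma \ref{lemlinear}:} For arbitrary sets with
$b_1,\ldots,b_j>0$, consider the asserted inequality for the normalized
sets $b_i^{-1/(j-1)}K_i$. Both sides depend continuously on the data, and
its validity is not affected by dilating any of the given sets. We may
therefore assume that all the sets are $n$-dimensional lattice polytopes.
By toric resolution of singularities, there is a smooth lattice polytope
$P_0$ whose normal fan refines all their normal fans. Replacing each
polytope $P$ by $NP+P_0$ and letting $N\to\infty$, we may assume that all
of them have the normal fan of $P_0$.

The polytopes now define very ample divisors on a smooth projective toric
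variety, and the intersection number of any $n$ of these divisors is $n!$
times the mixed volume of the polytopes, see \cite{fulton}. By Bertini's
theorem, general members of the $n-j$ linear systems belonging to $\bD$
intersect in a smooth irreducible variety $Y$ of dimension $j$. The
polytopes $K_1,\ldots,K_j,Q$ induce ample classes
$\alpha_1,\ldots,\alpha_j,\gamma$ on $Y$, whose intersection numbers are
given by $n!\,V(\,\cdot\,,\ldots,\cdot\,,\bD)$. After multiplying the
$\alpha_i$ by positive numbers, it remains to show that
\begin{equation}\label{goal}
\alpha_1\cdots\alpha_j\geq\frac1j\sum_{i=1}^j\vol(\alpha_i)
\qquad\mbox{if}\qquad \alpha_i^{j-1}\cdot\gamma=1\mbox{ for all }i.
\end{equation}

The numbers $s\geq0$ for which $\alpha_i-s\gamma$ is big form an interval
$[0,T_i)$. It is bounded, since (i) gives
$\langle\alpha_i,\gamma[j-1]\rangle\geq s\vol(\gamma)$ for these $s$. On
this interval put
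\[f_i(s)=\langle(\alpha_i-s\gamma)[j-1],\gamma\rangle.\]
Then $f_i$ is continuous and nonincreasing, and $f_i(0)=1$. Since
$\vol(\alpha_i-T_i\gamma)=0$, property (iv) yields
\begin{equation}\label{integral}
\int_0^{T_i}f_i(s)\,ds=\frac1j\vol(\alpha_i).
\end{equation}
For $\mathbf{s}=(s_1,\ldots,s_j)$ let
$G(\mathbf{s})=\langle\alpha_1-s_1\gamma,\ldots,\alpha_j-s_j\gamma\rangle$.
Suppose that $0\leq s_i\leq s_i'<T_i$ for all $i$, and write
$\alpha_i-s_i\gamma=(\alpha_i-s_i'\gamma)+(s_i'-s_i)\gamma$. Expand by
(i), discard the terms in which $\gamma$ occurs more than once, and apply
(iii). This gives
\begin{equation}\label{step}
G(\mathbf{s})-G(\mathbf{s}')\geq
\min_{1\leq l\leq j}f_l(s_l')\,\sum_{i=1}^j(s_i'-s_i).
\end{equation}

Fix $t_i\in(0,T_i)$ and $N\in\mathbb{N}$. Put $s_i^0=0$ and
\[s_i^m=\max\{s\in[0,t_i]:f_i(s)\geq1-m/N\},\qquad 1\leq m\leq N.\]
Then $s_i^0\leq s_i^1\leq\ldots\leq s_i^N=t_i$, and $f_i\leq1-(m-1)/N$ on
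$(s_i^{m-1},s_i^m]$. Hence, by (\ref{step}),
\[G(\mathbf{s}^{m-1})-G(\mathbf{s}^m)\geq
\Big(1-\frac mN\Big)\sum_{i=1}^j(s_i^m-s_i^{m-1})\geq
\sum_{i=1}^j\int_{s_i^{m-1}}^{s_i^m}\Big(f_i(s)-\frac1N\Big)ds.\]
Summing over $m$ and using $G\geq0$, we obtain
\[\alpha_1\cdots\alpha_j=G(\mathbf{s}^0)\geq
\sum_{i=1}^j\int_0^{t_i}\Big(f_i(s)-\frac1N\Big)ds.\]
Let $N\to\infty$ and then $t_i\to T_i$. By (\ref{integral}), this proves
(\ref{goal}). \qed

We only use the case of two sets. If
$V(K[j-1],Q,\bD)=V(L[j-1],Q,\bD)>0$ for some $Q$, then
\begin{equation}\label{link}
V(K[j-k],L[k],\bD)\geq\frac{j-k}{j}\,V(K[j],\bD)+\frac kj\,V(L[j],\bD)
\end{equation}
for $0\leq k\leq j$. Multiplying these inequalities by
$\binom jk(1-\lambda)^{j-k}\lambda^k$ and adding them gives
\begin{equation}\label{linlambda}
V(((1-\lambda)K+\lambda L)[j],\bD)\geq
(1-\lambda)V(K[j],\bD)+\lambda V(L[j],\bD).
\end{equation}

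The next lemma produces one dilation for a whole family of reference
lists. In \cite{bos}, an Aleksandrov Fenchel inequality for averages over
disks is derived from a normalization shared by all members of the
family. Here only each pair of members has to share one. The passage from
pairs to the whole family is Helly's theorem on the line, as in the work
of Chudnovsky and Seymour \cite{cs} on common interlacings.

\begin{lem}\label{lemhelly}
Let $K,L\in\K$ and $2\leq j\leq n$. For each $\tau$ in a nonempty set
$\mathcal{T}$, let $\bD_\tau$ be a list of $n-j$ compact convex sets.
Suppose that $\varrho:\mathcal{T}\times\mathcal{T}\to(0,\infty)$ is
symmetric and that for all $\tau,\sigma\in\mathcal{T}$ there is a compact
convex set $Q$ with
\begin{equation}\label{pair}
V(K[j-1],Q,\bD_\tau)=\varrho(\tau,\sigma)^{j-1}\,V(L[j-1],Q,\bD_\tau)>0.
\end{equation}
Then $r=\inf_\tau\sup_\sigma\varrho(\tau,\sigma)$ is positive and finite,
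and the bodies $K$ and $rL$ satisfy {\rm(\ref{link})} and
{\rm(\ref{linlambda})} with $\bD=\bD_\tau$ for every
$\tau\in\mathcal{T}$.
\end{lem}
{\it Proof:} Choose $a,b>0$ with $aL\preceq K\preceq bL$. By (\ref{pair})
and monotonicity, $a\leq\varrho\leq b$, and so $a\leq r\leq b$.

Fix $\tau$ and put $p_k=V(K[j-k],L[k],\bD_\tau)$. The bodies $K$ and $tL$
satisfy (\ref{link}) if and only if
\[p_k\geq\frac{j-k}{j}\,p_0\,t^{-k}+\frac kj\,p_j\,t^{j-k},
\qquad 0\leq k\leq j.\]
The right sides are convex in $t>0$. Hence the solutions $t$ form an
interval $I_\tau$ which is closed in $(0,\infty)$. By (\ref{pair}) and
Lemma \ref{lemlinear}, $I_\tau$ contains $\varrho(\tau,\sigma)$ for every
$\sigma$. Since $\varrho$ is symmetric,
\[\inf_\sigma\varrho(\tau,\sigma)=\inf_\sigma\varrho(\sigma,\tau)
\leq r\leq\sup_\sigma\varrho(\tau,\sigma).\]
Therefore $r\in I_\tau$. \qed

\abschnitt{Inclusions for Blaschke Minkowski homomorphisms}
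We can now prove Theorems \ref{thmbm} to \ref{thmorigin} and Corollary
\ref{corsize}. In the setting of Theorem \ref{thmmain} we abbreviate
\[A_k=\Phi(K[j-k],L'[k],\bC),\qquad 0\leq k\leq j.\]

\noindent{\it Proof of Theorems \ref{thmmain} and \ref{thmbm}:} Apply
Lemma \ref{lemhelly} with $\mathcal{T}=\K$ and $\bD_P=(\bC,P)$, taking for
$\varrho(P,Q)^{j-1}$ the quotient in (\ref{defr}). This quotient is
symmetric in $P$ and $Q$. We obtain, for every $P\in\K$,
\begin{equation}\label{allP}
V(K[j-k],L'[k],\bC,P)\geq
\frac{j-k}{j}\,V(K[j],\bC,P)+\frac kj\,V(L'[j],\bC,P).
\end{equation}
For $P=\Phi M$, identity (\ref{symm}) turns this into
\[V_1(M,A_k)\geq V_1\Big(M,\frac{j-k}{j}A_0+\frac kjA_j\Big).\]
As $M\in\K$ is arbitrary, Lemma \ref{lemcontain} gives (\ref{inclmain}).

Now take $j=n-1$. By multilinearity,
\[\Phi((1-\lambda)K+\lambda L')=
\sum_{k=0}^j\binom jk(1-\lambda)^{j-k}\lambda^kA_k.\]
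Adding the inclusions (\ref{inclmain}) with these weights yields
(\ref{inclbm}). \qed

The second part of Theorem \ref{thmorigin} is related to results of
McMullen \cite{mcmullen} and of Colesanti, Hug and Saor\'in G\'omez
\cite{chs}. These authors recognize support functions $f$ from the
monotonicity and from the concavity properties of
$K\mapsto\int f\,dS(K,\cdot)$. We argue directly.

\medskip

\noindent{\it Proof of Theorem \ref{thmorigin}:} By continuity,
(\ref{allP}) holds for all compact convex sets $P$. If
$v\mapsto g(u\cdot v)$ is the support function of $F_u$, then
$h(A_k,u)=nV(K[j-k],L'[k],\bC,F_u)$. So (\ref{allP}) with $P=F_u$ compares
the support functions of the two sides of (\ref{inclmain}) at $u$. This
proves the first assertion.

For the converse, let $L$ be a truncation of a simplex $K$. Assume that
for some $r>0$ the inclusion (\ref{inclbm}) holds without translation for
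all $\lambda$. By Lemma \ref{lemtrunc}, $\Phi(K,\ldots,K,L)=\Phi K$.
Comparing the derivatives of the support functions at $\lambda=0$, and
using Bernoulli's inequality, we find
\[r^{n-1}h(\Phi L,e)\leq(1+(n-1)(r-1))\,h(\Phi K,e)
\leq r^{n-1}h(\Phi K,e).\]
Let $\tilde g$ be the extension of the generating function to $\R^n$ which
is positively homogeneous of degree one. By Lemma \ref{lemtrunc} and
(\ref{closing}), the inequality $h(\Phi L,e)\leq h(\Phi K,e)$ reads
\[\tilde g(x_1+\ldots+x_n)\leq\tilde g(x_1)+\ldots+\tilde g(x_n),
\qquad x_i=a_iv_i.\]
If the assumption holds for every truncation, then this is true for every
basis of $\R^n$ and, by continuity, for all $x_1,\ldots,x_n$. Thus
$\tilde g$ is sublinear, that is, a support function. \qed

\noindent{\it Proof of Corollary \ref{corsize}:} Theorem \ref{thmmain},
the properties of $\F$ and the inequality of arithmetic and geometric
means give
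\begin{equation}\label{chain}
\begin{split}
\F(A_k)&\geq\F\Big(\frac{j-k}{j}A_0+\frac kjA_j\Big)\\
&\geq\frac{j-k}{j}\F(A_0)+\frac kj\F(A_j)
\geq\F(A_0)^{(j-k)/j}\F(A_j)^{k/j}.
\end{split}
\end{equation}
Cancelling the factor $r^k$, we obtain (\ref{sizeM}). Moreover,
\[\F(\Phi((K+L)[j],\bC))\geq
\sum_{k=0}^j\binom jk\F(\Phi(K[j-k],L[k],\bC)),\]
so (\ref{sizeBM}) follows from (\ref{sizeM}) and the binomial theorem.
Equality in (\ref{sizeBM}) forces equality in (\ref{sizeM}) for all $k$.

Homothetic bodies clearly give equality. Conversely, let $\F$ be strict,
let $\bC=B[n-1-j]$, and suppose that (\ref{sizeM}) is an equality for some
$0<k<j$. Equality in the last two steps of (\ref{chain}) shows that $A_0$
and $A_j$ are translates. Since $\F$ is strictly increasing, equality in
the first step shows that $A_k$ is a translate of them. Put
$c_i=V(K[j-i],L'[i],B[n-j])$. As $\Phi B$ is a ball, (\ref{symm}) with
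$M=B$ gives $c_0=c_k=c_j$. Being log-concave, the sequence $(c_i)$ is
then constant. So equality holds in (\ref{genmink}), and $K$ and $L$ are
homothetic. \qed

\abschnitt{Polars of Blaschke Minkowski homomorphisms}
This section contains the two halves of the answer to Schuster's
question.

\medskip

\noindent{\it Proof of Theorem \ref{thmsantalo}:} By Corollary
\ref{corsize}, it suffices to show that $\F(A)=V(A^s)^{-1/n}$ is a strict
size functional. By the definition of the Santal\'o point,
\[\F(A)=\max_{x\in\operatorname{int}A}
\Big(\frac1n\int_{S^{n-1}}h(A-x,u)^{-n}\,du\Big)^{-1/n}.\]
Hence $\F$ is translation invariant, increasing and homogeneous of degree
one. Let $A$ and $A'$ have their Santal\'o points at the origin. As
observed by Firey \cite{firey}, Minkowski's integral inequality for the
exponent $-n$ gives
\[V((A+A')^*)^{-1/n}\geq V(A^*)^{-1/n}+V(A'^*)^{-1/n},\]
with equality only if $A$ and $A'$ are dilates. The left side is at most
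$\F(A+A')$, and the right side equals $\F(A)+\F(A')$. \qed

For the counterexample we use a very flat simplex. The origin is then
much closer to the boundary of its image than the thickness of that image
would suggest, and cutting off one vertex destroys this effect.

\medskip

\noindent{\it Proof of Theorem \ref{thmcounter}:} We may take $\Phi$ to be
given by (\ref{rep}) and (\ref{gM2}). The function $g$ is positive on
$(-1,1)$, the function $(u,v)\mapsto g(u\cdot v)$ is Lipschitz on
$S^{n-1}\times S^{n-1}$, and
\begin{equation}\label{gprop}
g(\pm1)=0,\qquad g(\cos\theta)\leq(\pi-\theta)^2,\qquad
g(t)+g(-t)=\pi\sqrt{1-t^2}.
\end{equation}

Let $\Sigma\subseteq e^\bot$ be an $(n-1)$-dimensional simplex with $o$ in
its relative interior. Choose a unit vector $w\in e^\bot$ and $d>0$ such
that $H=\{x:x\cdot w\leq d\}$ misses one vertex of $\Sigma$ and has the
others in its interior. For small $\eps>0$ put
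\[K=\operatorname{conv}(\Sigma\cup\{\eps e\}),\qquad L=K\cap H.\]
Then $L$ is a truncation of $K$. Below, $c$ and $C$ denote positive
constants which do not depend on $\eps$ and may change from line to line.

The base of $K$ has outer normal $-e$. The other facets have bounded area
and normals within distance $C\eps$ of $e$. Hence $\Phi K\subseteq CB$
and, by (\ref{gprop}), $h(\Phi K,-e)\leq C\eps^2$. So $\Phi^*K$ contains
the ball $cB$ and the point $-c\eps^{-2}e$, and therefore
\begin{equation}\label{big}
V(\Phi^*K)\geq c\,\eps^{-2}.
\end{equation}

The base $\Sigma\cap H$ of $L$ has area $a>0$ independent of $\eps$. The
upper facets of $L$ have total area between $a$ and $C$. The remaining
facet has normal $w$ and area $b\eps$, with $b>0$ independent of $\eps$.
Let $u\in S^{n-1}$ and $s=\sqrt{1-(u\cdot e)^2}$. Since $g\geq0$, the base
and the upper facets give
\[h(\Phi L,u)\geq a\,g(-u\cdot e)+a\,g(u\cdot e)-C\eps=a\pi s-C\eps.\]
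If $s\leq\frac12$, then $|u\cdot w|\leq\frac12$ and the remaining facet
gives $h(\Phi L,u)\geq c\eps$. A fixed convex combination of these two
bounds yields $h(\Phi L,u)\geq c(s+\eps)$ for $s\leq\frac12$. For
$s>\frac12$ and small $\eps$, the first bound alone yields the same
estimate. Thus $\Phi L$ contains the cylinder
$c((B\cap e^\bot)+\eps[-e,e])$, and
\begin{equation}\label{small}
V(\Phi^*L)\leq C\eps^{-1}.
\end{equation}

By (\ref{big}) and (\ref{small}), $\F(\Phi K)/\F(\Phi L)\to0$ as
$\eps\to0$. On the other hand, Lemma \ref{lemtrunc} shows that
\[\Phi(K[n-1-k],L[k])=\Phi K,\qquad 0\leq k\leq n-2.\]
Consequently, the quotient of the left and the right side of (\ref{M}) is
$\F(\Phi K)/\F(\Phi L)$. The same is true of (\ref{AF}) with
$\bC=L[n-3]$. This proves the assertions about these two inequalities.

Finally, fix $\eps$ with $\F(\Phi K)<\F(\Phi L)$ and put
\[\varphi(\lambda)=\F(\Phi((1-\lambda)K+\lambda L))^{1/(n-1)}
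=\F((1-\lambda^{n-1})\Phi K+\lambda^{n-1}\Phi L)^{1/(n-1)}.\]
Then $\varphi(1)>\varphi(0)$ and
$\varphi(\lambda)=\varphi(0)+O(\lambda^{n-1})$. As $n\geq3$, it follows
that $\varphi(\lambda)<(1-\lambda)\varphi(0)+\lambda\varphi(1)$ for small
$\lambda>0$. So the bodies $(1-\lambda)K$ and $\lambda L$ violate
(\ref{BM}). \qed

\abschnitt{Inclusions for Minkowski valuations of lower degree}
By a {\it Minkowski valuation of degree $j$} we mean a continuous,
translation invariant map $\Phi$ from the nonempty compact convex sets to
themselves which commutes with rotations, is homogeneous of degree $j$,
and satisfies $\Phi(K\cup L)+\Phi(K\cap L)=\Phi K+\Phi L$ whenever
$K\cup L$ is convex. It is {\it monotone} if $K\subseteq L$ implies
$\Phi K\subseteq\Phi L$.

Brauner and Ortega-Moreno \cite[Corollary II]{bo2} proved that every
monotone Minkowski valuation of degree $1\leq j\leq n-1$ has the form
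\begin{equation}\label{disk}
h(\Phi K,u)=V(K[j],D_u[n-j-1],F_u),\qquad u\in S^{n-1}.
\end{equation}
Here $D_u=B\cap u^\bot$, the set $F$ is compact, convex and invariant
under the rotations fixing $e$, and $F_u=\vartheta F$ for any rotation
$\vartheta$ with $\vartheta e=u$.

\medskip

\noindent{\it Proof of Theorem \ref{thmlower}:} (a) We may assume that $F$
is not a point. Then either $F$ is a segment parallel to $e$, or
$\dim F\geq n-1$. Put $\bD_u=(D_u[n-j-1],F_u)$. We claim that for each
unordered pair $u,v\in S^{n-1}$ there is a compact convex set $Q$ with
\begin{equation}\label{reflect}
V(M[j-1],Q,\bD_u)=V(M[j-1],Q,\bD_v)>0\qquad\mbox{for all }M\in\K.
\end{equation}
If $v=u$, or if $v=-u$ and $F$ is a segment, then $\bD_u$ and $\bD_v$
agree up to translations, and we take $Q=B$. Otherwise let $w=u-v$ and
$Q=[-w,w]$. The reflection in $w^\bot$ maps $u$ to $v$, and hence $\bD_u$
to $\bD_v$. So the two lists have the same projections onto $w^\bot$,
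which gives the equality in (\ref{reflect}). The mixed volume is
positive, because $D_u|w^\bot$ has dimension $n-1$ (as $u\cdot w\neq0$)
and $F_u|w^\bot$ is not a point.

By (\ref{reflect}), the function $\varrho(u,v)$ defined by (\ref{pair})
with this $Q$ is symmetric. Lemma \ref{lemhelly} provides $r>0$ such that
$K$ and $rL$ satisfy (\ref{linlambda}) for all the lists $\bD_u$. In view
of (\ref{disk}), this is the assertion.

(b) We express the tests as mixed volumes in $\R^{2n}$, by means of the
diagonal embedding which underlies Alesker's product of valuations
\cite{alesker}. For $M\in\K$ put
\[\Delta K=\{(x,x):x\in K\},\qquad \bar M=M\times\{o\},\qquad
\bar B=\{o\}\times B.\]
Hadwiger's general integral geometric theorem \cite[Theorem 5.1.2]{sw},
specialized to balls, states that there are constants $c_{n,i}>0$ with
\[\int_{\R^n}\psi(K\cap(y+tB))\,dy=
\sum_{i=0}^nc_{n,i}\,t^i\int_{\mathcal{E}^n_i}\psi(K\cap E)\,dE\]
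for every continuous real valued valuation $\psi$, where
$\psi(\varnothing)=0$. For $\psi=V(\,\cdot+sM)$, Fubini's theorem shows
that the left side is $\vol_{2n}(\Delta K+s\bar M+t\bar B)$. Put
$j=n-m+1$ and $\bD=(\bar M[n-1],\bar B[m])$. Comparing the coefficients of
$s^{n-1}t^m$ and of $s^nt^m$, and using Crofton's formula, we get
\begin{align*}
V(\Delta K[j],\bD)&=c\,V_1(M,M_mK),\\
V(\Delta K[j-1],\bar M,\bD)&=c'\,V(M)\,W_m(K),
\end{align*}
with $c,c'>0$ depending only on $n$ and $m$. By the second formula and the
hypothesis, Lemma \ref{lemlinear} applies in $\R^{2n}$ to $\Delta K$ and
$\Delta L$ with $Q=\bar M$. By the first formula, (\ref{linlambda})
becomes
\[V_1(M,M_m((1-\lambda)K+\lambda L))\geq
V_1(M,(1-\lambda)M_mK+\lambda M_mL).\]
Lemma \ref{lemcontain} completes the proof. \qed

\begin{koro}\label{corlower}
Let $2\leq j\leq n-1$, and let $\Phi$ be $M_{n-j+1}$ or a monotone
Minkowski valuation of degree $j$ which is not identically $\{o\}$. Then
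\[\F(\Phi(K+L))^{1/j}\geq\F(\Phi K)^{1/j}+\F(\Phi L)^{1/j}\]
for all $K,L\in\K$ and every size functional $\F$, in particular for
$\F(A)=V(A^s)^{-1/n}$. For monotone $\Phi$ one may also take
$\F(A)=V(A^*)^{-1/n}$.
\end{koro}
{\it Proof:} By Theorem \ref{thmlower} and the concavity of $t^{1/j}$,
there is $r>0$ with
\[\F(\Phi((1-\lambda)K+\lambda rL))^{1/j}\geq
(1-\lambda)\F(\Phi K)^{1/j}+\lambda r\F(\Phi L)^{1/j}\]
for all $\lambda\in[0,1]$. Choose $\lambda$ with $1-\lambda=\lambda r$ and
use homogeneity. In the monotone case, (\ref{disk}) is positive and the
translation invariance of $\F$ is not needed. \qed

\abschnitt{Final remarks}
Theorem \ref{thmbm} is sharp in several respects. The dilation cannot be
omitted: for $L=tK$, only $r=1/t$ is admissible. The left side of
(\ref{inclbm}) cannot be enlarged, even for bodies which are not
homothetic: if $L'$ is the sum of $K$ and a segment, both sides coincide,
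because a mixed surface area measure with two parallel segments among its
arguments vanishes. Nor can $r$ always be chosen so that the family on
the right side is concave in $\lambda$. To see this, let $K=[0,1]^4$ and
let $L'$ be a coordinate box with edges $p,p,q,q$, where $q=9p$. Two
values of the support function of $\Pi((1-\lambda)K+\lambda L')$ are
\[(1-\lambda+\lambda p)(1-\lambda+\lambda q)^2\qquad\mbox{and}\qquad
(1-\lambda+\lambda p)^2(1-\lambda+\lambda q).\]
The first has positive second derivative at $\lambda=0$ if $p\geq1/3$,
and the second at $\lambda=1$ if $p\leq1/3$.

In degree $n-1$ our results require no hypothesis on the operator. In the
degrees $2\leq j\leq n-2$ they leave a question open. A Minkowski
valuation is called weakly monotone if $K\subseteq L$ implies
$\Phi K\preceq\Phi L$. All Blaschke Minkowski homomorphisms and all the
operators in Theorem \ref{thmlower} are weakly monotone. It is natural to
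ask whether (\ref{inclbm}) holds for every weakly monotone $\Phi$, with
$r$ allowed to depend on $\Phi$. For centrally symmetric $K$ and $L$ this
follows from Theorem \ref{thmlower}(a), applied to the monotone valuation
$K\mapsto\frac12(\Phi K+(-\Phi K))$, which agrees with $\Phi$ on such
bodies. We have not been able to decide it for arbitrary bodies.

\end{document}
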